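\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Vd}[1]{\mathbf{V}^{#1}_{div}}

\begin{document}

\title{Non-isothermal non-Newtonian fluids:\\ stationary solutions without upper growth conditions}
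\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary flow of an incompressible non-Newtonian fluid coupled with the heat equation, in dimension $d=2,3$. Grasselli, Parolini, Poiatti and Verani found weak solutions when the stress is a bounded viscosity times a strictly monotone tensor having $p$-growth from above and from below, $2d/(d+2)<p<2$. We show that no upper growth rate is needed. A weak solution exists, for data of any size, for every monotone, frame-indifferent, $p$-coercive law which is integrable on bounded strains. The stress may grow arbitrarily fast, and its growth may depend on position and temperature with no modulus of continuity. Frame indifference can be replaced by a pointwise condition which all laws with $p$-growth satisfy. In particular, for $d=3$, a temperature dependent power-law index may range over any compact subinterval of $(6/5,\infty)$.
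\end{abstract}

\section{Introduction}

The viscous response of polymer melts, lubricants and suspensions depends on the temperature, and not only through a multiplicative factor. The power-law index itself may change, so that the growth of the stress varies from point to point in a way which is not known before the problem is solved. We show here that the existence theory for steady flows does not need this information.

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz domain. The velocity $\bu$, the pressure $\pi$ and the temperature $\Theta$ are required to solve
\begin{align}
-&\dv\bS(x,\Theta,\eps(\bu))+(\bu\cdot\nabla)\bu+\nabla\pi=\ff,\qquad \dv\bu=0 &&\text{in }\Omega,\label{sy1}\\
-&\kappa\Delta\Theta+\bu\cdot\nabla\Theta=g &&\text{in }\Omega,\label{sy2}\\
&\bu=\mathbf 0,\qquad\Theta=\theta &&\text{on }\partial\Omega.\label{sy3}
\end{align}
Here $\eps(\bu)$ is the symmetric part of $\nabla\bu$, $\kappa>0$ is a constant, and $\ff,g,\theta$ are given. Our starting point is Theorem 3.1 of Ref.~\cite{GPPV}. It gives a weak solution for $\bS=\nu(\Theta)\tau(x,\eps(\bu))$, where $\nu\in W^{1,\infty}(\R)$, $\nu\ge\nu_1>0$, and $\tau$ is a strictly monotone Carath\'eodory function with
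\begin{equation}\label{pgrowth}
\tau(x,\bB)\cdot\bB\ge\tau_1(|\bB|^p-1),\qquad|\tau(x,\bB)|\le\tau_2(1+|\bB|)^{p-1},\qquad \tfrac{2d}{d+2}<p<2.
\end{equation}

For isothermal flows, monotonicity methods work when $p\ge3d/(d+2)$ \cite{Lions}. The bound $2d/(d+2)$ was reached by Lipschitz truncation in Ref.~\cite{FMS}, and this was extended to log-H\"older continuous exponents $q(x)$ in Ref.~\cite{DMS}. Existence for a prescribed exponent $q(x)$ with no continuity is stated in the preprint \cite{dO}. Growth in generalized Orlicz classes is treated in Ref.~\cite{GS}, with coercivity exponent at least $3d/(d+2)$.

Less is known when the exponent $q=q(\Theta)\in[q^-,q^+]$ depends on the unknown. Ref.~\cite{AR} requires $q^->3d/(d+2)$. In Ref.~\cite{BP}, where the scalar is a concentration, this is lowered to $q^->d/2$. That is the bound under which De Giorgi's theorem makes the scalar H\"older continuous. Zhikov's compensated compactness method \cite{Zh} needs no continuity, but it requires $q^+$ to stay below a Sobolev exponent determined by $q^-$. As far as we know, neither restriction had been removed without imposing the other.

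Our goal is to remove the upper growth condition altogether, in the whole range $p>2d/(d+2)$. The exponent $p$ will only be a lower bound for the growth. We assume no doubling condition, no density of smooth functions in an energy space, and no relation between the growths at two different points or temperatures. The monotonicity need not be strict.

The main tool is a div--curl inequality for Young measures, Lemma~\ref{divcurl}. It contains no exponent and holds at almost every single point. The constitutive law therefore enters only after $x$ and $\Theta(x)$ have been frozen, and at that stage monotonicity and frame indifference are enough. The use of Young measures for div--curl inequalities comes from Ref.~\cite{DHM}, and the use of truncation for errors which are small only in $L^1$ comes from Ref.~\cite{CDM}. Lipschitz truncation goes back to Ref.~\cite{AF}; solenoidal versions are in Refs.~\cite{BDF,Sc}. We need one which involves only the symmetric gradient in $L^1$. We build it by averaging pull-backs, a device borrowed from smoothed projections \cite{CW}.

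Section~\ref{sec:not} contains the assumptions and Section~\ref{sec:main} the results. An approximating problem is introduced in Section~\ref{sec:app}. The proofs are in Section~\ref{sec:proofs}, and the two technical tools are proved in the appendix.

\section{Notation and functional setting}\label{sec:not}

Unless otherwise stated, $2d/(d+2)<p<2$, so that $p^*:=dp/(d-p)>2$. We set $V:=H^1(\Omega)$ and $V_0:=H^1_0(\Omega)$, and we write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The space of smooth solenoidal fields with compact support in an open set $U$ is $\mathcal V(U)$. We put $\mathcal V:=\mathcal V(\Omega)$ and denote by $\Vd r$ its closure in $W^{1,r}$. The space of traceless symmetric $d\times d$ matrices is $\M$. The spherical part of the stress can be absorbed in the pressure, so we consider laws $\bS:\Omega\times\R\times\M\to\M$.

We call a function $\omega$ \emph{admissible} if, for some $C>0$,
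\[
\omega(s)=C(1+|s|^6)\quad(d=3),\qquad\omega(s)=Ce^{Cs^2}\quad(d=2).
\]
These are the critical growths for which $\omega(\Theta)\in L^1(\Omega)$ whenever $\Theta\in V$. The following conditions are meant for almost every $x\in\Omega$, all $s\in\R$ and all $\bB,\bB'\in\M$. The first two are always in force.
\begin{description}
\item[(S1)] $\bS$ is measurable in $x$, continuous in $(s,\bB)$, and
\[(\bS(x,s,\bB)-\bS(x,s,\bB'))\cdot(\bB-\bB')\ge0;\]
\item[(S2)] $\bS(x,s,\bB)\cdot\bB\ge c_0|\bB|^p-h(x)$, with $c_0>0$ and $0\le h\in L^1(\Omega)$.
\end{description}
They are supplemented either by frame indifference and local integrability,
\begin{description}
\item[(F1)] $\bS(x,s,Q\bB Q^T)=Q\,\bS(x,s,\bB)\,Q^T$ for every orthogonal matrix $Q$;
\item[(F2)] for each $R>0$ there are $h_R\in L^1(\Omega)$ and an admissible $\omega_R$ such that
\[\sup_{|\bB|\le R}|\bS(x,s,\bB)|\le h_R(x)+\omega_R(s);\]
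\end{description}
or by the following pair, which turns out to be more general:
\begin{description}
\item[(S3)] for each $R>0$ there are $h_R\in L^1(\Omega)$ and an admissible $\omega_R$ such that
\[R\,|\bS(x,s,\bB)|\le\bS(x,s,\bB)\cdot\bB+h_R(x)+\omega_R(s);\]
\item[(S4)] there are $\gamma>0$ and positive sequences $a_j,b_j\to\infty$, all depending on $(x,s)$ in an arbitrary way, such that for all $j$ and $\bB$
\[\gamma\,\big(a_j|\bS(x,s,\bB)|+b_j|\bB|\big)\le\bS(x,s,\bB)\cdot\bB+a_jb_j.\]
\end{description}
Let $\Theta_0\in V$ be the harmonic extension of $\theta$. The data satisfy
\begin{description}
\item[(D)] $\ff\in W^{-1,p'}(\Omega)$, $g\in H^{-1}(\Omega)$, $\theta\in H^{1/2}(\partial\Omega)$, and $\Theta_0\in L^m(\Omega)$, where $1/m+1/p^*=1/2$.
\end{description}
The last requirement is automatic if $d=2$, if $p\ge3/2$, or if $\theta$ is bounded. See also Theorem~\ref{variants}(ii).

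\begin{defn}\label{weak}
A pair $(\bu,\vartheta)\in\Vd p\times V_0$ is a weak solution to \eqref{sy1}--\eqref{sy3} if, with $\Theta=\vartheta+\Theta_0$, the stress $\bS(\cdot,\Theta,\eps(\bu))$ is integrable and
\begin{align}
&\int_\Omega\big(\bS(x,\Theta,\eps(\bu))-\bu\otimes\bu\big)\cdot\eps(\bv)\,dx=\langle\ff,\bv\rangle&&\forall\,\bv\in\mathcal V,\label{wfluid}\\
&\int_\Omega(\kappa\nabla\vartheta-\Theta\bu)\cdot\nabla\phi\,dx=\langle g,\phi\rangle&&\forall\,\phi\in W^{1,d}_0(\Omega).\label{wtemp}
\end{align}
\end{defn}
This is the notion used in Ref.~\cite{GPPV}. The pressure is recovered from \eqref{wfluid} as a distribution.

We recall the fundamental theorem on Young measures (see, e.g., Chapter 3 of Ref.~\cite{Mu}). A bounded sequence $z_n$ in $L^1(\Omega;\R^N)$ has a subsequence generating a family of probability measures $\mu_x$ with the following properties, for any Carath\'eodory function $\psi$.
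\begin{description}
\item[(Y1)] If $\psi(\cdot,z_n)$ is equi-integrable, it converges weakly in $L^1$ to the function $x\mapsto\int\psi(x,z)\,d\mu_x(z)$.
\item[(Y2)] If $\psi(\cdot,z_n)$ is bounded below by a fixed integrable function, then
\[\int_\Omega\int\psi(x,z)\,d\mu_x(z)\,dx\le\liminf_n\int_\Omega\psi(x,z_n)\,dx.\]
\end{description}
Two sequences whose difference tends to zero in measure generate the same family.

\section{Main results}\label{sec:main}

For frame-indifferent laws no growth rate has to be prescribed.

\begin{thm}\label{main}
Let (S1), (S2), (F1), (F2) and (D) hold. Then there is a weak solution in the sense of Definition~\ref{weak}. Its dissipation is integrable and
\begin{equation}\label{energy}
\int_\Omega\bS(x,\Theta,\eps(\bu))\cdot\eps(\bu)\,dx\le\langle\ff,\bu\rangle.
\end{equation}
\end{thm}

This follows from a statement which also allows anisotropic laws.

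\begin{thm}\label{general}
The conclusion of Theorem~\ref{main} holds under (S1)--(S4) and (D).
\end{thm}

The assumptions on the temperature data can be traded against those on the dependence on $s$.

\begin{thm}\label{variants}
Theorems~\ref{main} and \ref{general} have the following variants.
\begin{enumerate}
\item[(i)] Suppose also that $g\in L^r(\Omega)$, $r>d/2$, and $\theta\in L^\infty(\partial\Omega)$. Then it is enough that (S2) and (F2), respectively (S2) and (S3), hold for $s$ in each bounded interval, with $c_0,h,h_R$ depending on the interval. The temperature is bounded.
\item[(ii)] Suppose that $d=3$ and that one can take $\omega_R(s)=C_R(1+s^2)$. Then the condition $\Theta_0\in L^m(\Omega)$ can be dropped. In this case $\vartheta$ belongs to $W^{1,r}_0(\Omega)$ for all $r<3/2$, in place of $V_0$, and \eqref{wtemp} holds for $\phi\in C_c^\infty(\Omega)$.
\end{enumerate}
\end{thm}

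\begin{oss}
Let $\bS$ be the traceless part of $\nu(s)\tau(x,\bB)$, with $\nu,\tau$ as in Ref.~\cite{GPPV}. Then (S1) and (S2) are clear. By \eqref{pgrowth} and Young's inequality, $R|\bS|\le\bS\cdot\bB+C_R\nu(s)$, which is (S3). Moreover, for fixed $(x,s)$ and large $j$,
\[
j|\bS|+j^{p-1}|\bB|\le C(j^p+|\bB|^p)\le C'(\bS\cdot\bB+j^p),
\]
which is (S4). Hence Theorem~\ref{general} contains Theorem 3.1 of Ref.~\cite{GPPV}, with one proviso. The proof given there is written for $\Theta_0\in H^2(\Omega)$, and its bound for $\vartheta$ in $V_0$ rests on $\Theta_0\bu\in L^2(\Omega)$. This is what the last condition in (D) provides. When that condition fails, we obtain the weaker temperature class of Theorem~\ref{variants}(ii).

If $\tau(x,\mathbf0)=\mathbf0$, then $\tau\cdot\bB\ge0$, and the same computation allows any continuous $\nu$ with $\nu_1\le\nu\le\omega$, $\omega$ admissible. For the data of Theorem~\ref{variants}(i), any positive continuous $\nu$ is allowed. An example is the law $e^{-s}$ used in the numerical tests of Ref.~\cite{GPPV}.
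\end{oss}

\begin{oss}
Theorem~\ref{main} applies to
\[
\bS=\nu(x,s)\,(\delta^2+|\bB|^2)^{\frac{q(x,s)-2}{2}}\bB,\qquad\delta\ge0,
\]
where $\nu,q$ are Carath\'eodory functions with $\nu_1\le\nu\le\omega(s)$ and $p\le q\le q^+<\infty$. For $d=3$ this covers $6/5<q^-\le3/2$ with arbitrary $q^+$. One may also add a term such as $\alpha(x,s)e^{|\bB|^2}\bB$, with any bounded Carath\'eodory function $\alpha\ge0$. By Theorem~\ref{variants}(i), bounded data give a solution for every continuous, monotone, frame-indifferent law $\bS(s,\bB)$ which is $p$-coercive locally uniformly in $s$.
\end{oss}

All these results rest on the following compactness theorem, in which $p$ is any number in $(1,\infty)$.

\begin{thm}\label{compact}
Let (S1), (S2) and (S4) hold. Let $\bu_n\in W^{1,p}(\Omega)$ be solenoidal, let $\Theta_n:\Omega\to\R$ and $\bB_n:\Omega\to\M$ be measurable, and set $\bA_n:=\bS(\cdot,\Theta_n,\bB_n)$. Suppose that
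\begin{enumerate}
\item[(a)] $\bu_n\rightharpoonup\bu$ in $W^{1,p}$, $\Theta_n\to\Theta$ a.e., and $\bB_n-\eps(\bu_n)\to0$ in measure;
\item[(b)] $\bA_n\rightharpoonup\bA$ in $L^1$ and $\sup_n\int_\Omega\bA_n\cdot\bB_n\,dx<\infty$;
\item[(c)] $\int_\Omega(\bA_n-\bG_n)\cdot\eps(\bv)\,dx=0$ for all $\bv\in\mathcal V$, where $\bG_n\to\bG$ in $L^1$.
\end{enumerate}
Then $\bA=\bS(\cdot,\Theta,\eps(\bu))$ a.e., $\bA\cdot\eps(\bu)\in L^1(\Omega)$, and
\[
\int_\Omega\bA\cdot\eps(\bu)\,dx\le\liminf_n\int_\Omega\bA_n\cdot\bB_n\,dx.
\]
\end{thm}

Condition (S4) cannot simply be omitted here.

\begin{prop}\label{counter}
For $d=2$ and $p=3/2$ there is a strictly monotone law, independent of $(x,s)$ and satisfying (S1)--(S3), for which the conclusion of Theorem~\ref{compact} is false.
\end{prop}

\begin{oss}
Two questions are not settled by this paper. First, Proposition~\ref{counter} concerns compactness, and we do not know whether existence can fail for an anisotropic law violating (S4). Second, we do not lower the coercivity threshold $6/5$ for $d=3$. It is needed for the compactness of the velocities in $L^2$, though not for Theorem~\ref{compact}.
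\end{oss}

\section{The approximating problem}\label{sec:app}

Let (S1) and (S2) hold and let $n\ge1$. The map $\bB\mapsto\bB+n^{-1}\bS(x,s,\bB)$ is a bijection of $\M$. We denote its inverse by $J_n(x,s,\cdot)$ and consider the Yosida approximation
\[
\bS_n(x,s,\bE):=n\big(\bE-J_n(x,s,\bE)\big)=\bS\big(x,s,J_n(x,s,\bE)\big).
\]
It is monotone and $n$-Lipschitz in $\bE$ (see Chapter II of Ref.~\cite{Br}). We look for $(\bu_n,\vartheta_n)\in\Vd2\times V_0$ such that, with $\Theta_n=\vartheta_n+\Theta_0$,
\begin{align}
&\int_\Omega\Big(\bS_n(x,\Theta_n,\eps(\bu_n))+\frac1n\eps(\bu_n)-\bu_n\otimes\bu_n\Big)\cdot\eps(\bv)\,dx=\langle\ff,\bv\rangle,\label{afluid}\\
&\int_\Omega\big(\kappa\nabla\vartheta_n\cdot\nabla\phi+(\bu_n\cdot\nabla\vartheta_n)\phi\big)\,dx=\langle g,\phi\rangle+\int_\Omega\Theta_0\bu_n\cdot\nabla\phi\,dx\label{atemp}
\end{align}
for all $\bv\in\Vd2$ and $\phi\in V_0$. We set
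\begin{equation}\label{AB}
\bB_n:=J_n(\cdot,\Theta_n,\eps(\bu_n)),\quad\bA_n:=\bS(\cdot,\Theta_n,\bB_n),\quad\text{so that}\quad\eps(\bu_n)=\bB_n+\tfrac1n\bA_n.
\end{equation}
The following result is proved in Section~\ref{pf:app}. It does not use $\Theta_0\in L^m(\Omega)$.

\begin{thm}\label{approx}
Let (S1), (S2) and (D) hold. Then \eqref{afluid}--\eqref{atemp} has a solution, and
\begin{equation}\label{apriori}
\int_\Omega\bA_n\cdot\bB_n\,dx\le\langle\ff,\bu_n\rangle,\qquad
\|\bu_n\|_{W^{1,p}}+\tfrac1n\|\bA_n\|_2^2+\tfrac1n\|\eps(\bu_n)\|_2^2\le C,
\end{equation}
with $C$ independent of $n$.
\end{thm}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{compact}}

Pass to a subsequence along which the lower limit in the statement is a limit and $(\eps(\bu_n),\bA_n)$ generates a Young measure $\mu_x$ on $\M\times\M$. We call its variables $(\xi,\zeta)$. By (a), the pair $(\bB_n,\bA_n)$ generates the same measure. By (Y1), its barycentre is $(\eps(\bu)(x),\bA(x))$.

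For each $R$, (S1) gives
\[
\sup_{|\bB|\le R}|\bS(x,\Theta_n(x),\bB)-\bS(x,\Theta(x),\bB)|\to0\quad\text{for a.e. }x.
\]
Since $\bB_n$ is bounded in $L^p$ by (S2) and (b), it follows that $\bA_n-\bS(\cdot,\Theta,\bB_n)\to0$ in measure. Applying (Y1) to $\min\{1,|\zeta-\bS(x,\Theta(x),\xi)|\}$, we find that $\mu_x$ is carried by the graph of $\bS(x,\Theta(x),\cdot)$ for a.e. $x$. In particular $\zeta\cdot\xi\ge-h(x)$ on its support. By (Y2),
\begin{equation}\label{lsc}
\int_\Omega\int\zeta\cdot\xi\,d\mu_x\,dx\le\lim_n\int_\Omega\bA_n\cdot\bB_n\,dx<\infty.
\end{equation}
Thus $\zeta\cdot\xi$ is $\mu_x$-integrable for a.e. $x$.

Subtracting from (c) its limit, we see that Lemma~\ref{divcurl} applies to $\bw_n=\bu_n-\bu$ and $\Sigma_n=\bA_n-\bA$. Fix a point $x$ where its conclusion, (S1), (S4) and all the above facts hold. Write $\mu=\mu_x$, $\bS(\cdot)=\bS(x,\Theta(x),\cdot)$, $\bar\xi=\eps(\bu)(x)$ and $\bar\zeta=\bA(x)$. For all $t>0$ and all large $\lambda$ we have
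\begin{equation}\label{frozen}
\Big|\int(\zeta-\bar\zeta)\cdot P_\lambda(\xi-\bar\xi)\,d\mu\Big|\le C\int\Big(\lambda(|\zeta-\bar\zeta|-t)_++t(|\xi-\bar\xi|-\lambda)_+\Big)d\mu,
\end{equation}
where $P_\lambda\bE:=\min\{1,\lambda/|\bE|\}\bE$.

Take $\gamma,a_j,b_j$ from (S4) at $(x,\Theta(x))$ and choose $\lambda_j=4a_j/\gamma$, $t_j=4b_j/\gamma$. Let $j$ be so large that $\lambda_j\ge2|\bar\xi|$ and $t_j\ge2|\bar\zeta|$. The integrand on the right of \eqref{frozen} is then at most $(4/\gamma)(a_j|\zeta|+b_j|\xi|)$. It vanishes unless $|\zeta|>2b_j/\gamma$ or $|\xi|>2a_j/\gamma$. In either case $a_jb_j\le\frac\gamma2(a_j|\zeta|+b_j|\xi|)$, so on the graph of $\bS$ condition (S4) yields
\[
a_j|\zeta|+b_j|\xi|\le\frac2\gamma\,\zeta\cdot\xi .
\]
The integrand is therefore dominated by $8\gamma^{-2}|\zeta\cdot\xi|$, and it tends to zero pointwise as $j\to\infty$. The integrand on the left is dominated by $|(\zeta-\bar\zeta)\cdot(\xi-\bar\xi)|$, which is $\mu$-integrable. Dominated convergence gives $\int(\zeta-\bar\zeta)\cdot(\xi-\bar\xi)\,d\mu=0$, that is,
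\begin{equation}\label{product}
\int\zeta\cdot\xi\,d\mu=\bar\zeta\cdot\bar\xi.
\end{equation}

By monotonicity and \eqref{product}, for every $\bB\in\M$,
\[
0\le\int(\zeta-\bS(\bB))\cdot(\xi-\bB)\,d\mu=(\bar\zeta-\bS(\bB))\cdot(\bar\xi-\bB).
\]
Take $\bB=\bar\xi-\sigma\bE$ with $\bE\in\M$, divide by $\sigma>0$ and let $\sigma\to0$. Since $\bE$ is arbitrary, $\bar\zeta=\bS(\bar\xi)$. The remaining assertions follow from \eqref{lsc}, \eqref{product} and (S2). \qed

\subsection{Proof of Theorem~\ref{general}}\label{pf:gen}

Let $(\bu_n,\vartheta_n)$ be given by Theorem~\ref{approx}. We extract subsequences without relabelling.

\paragraph{The velocity.} By \eqref{apriori}, \eqref{AB} and $p^*>2$,
\[
\bu_n\rightharpoonup\bu\ \text{ in }\Vd p,\qquad\bu_n\to\bu,\quad\eps(\bu_n)-\bB_n\to0,\quad\tfrac1n\eps(\bu_n)\to0\ \text{ in }L^2 .
\]
Moreover, $\int_\Omega\bA_n\cdot\bB_n\,dx$ is bounded.

\paragraph{The temperature.} Write $g=-\dv\bg$ with $\bg\in L^2$ and set $\bg_n=\bg+\Theta_0\bu_n$. For every measurable $U\subset\Omega$,
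\[
\|\Theta_0\bu_n\|_{L^2(U)}\le\|\Theta_0\|_{L^m(U)}\|\bu_n\|_{p^*}.
\]
As $m<\infty$, the functions $|\bg_n|^2$ are equi-integrable. For $k\ge0$, test \eqref{atemp} with $\vartheta_n^k:=(|\vartheta_n|-k)_+\operatorname{sign}\vartheta_n$. The convective term on the left vanishes, and we get
\[
\kappa\|\nabla\vartheta_n^k\|_2\le\|\bg_n\|_{L^2(\{|\vartheta_n|>k\})}.
\]
The case $k=0$ shows that $\vartheta_n$ is bounded in $V_0$. Hence $\vartheta_n\to\vartheta$ weakly in $V_0$, strongly in $L^2$ and a.e. Also, $|\{|\vartheta_n|>k\}|\le Ck^{-2}$, and so
\begin{equation}\label{tails}
\lim_{k\to\infty}\sup_n\|\nabla\vartheta_n^k\|_2=0.
\end{equation}

We claim that $\omega(\Theta_n)$ is equi-integrable for each admissible $\omega$. Note that $|\Theta_n|\le k+|\vartheta_n^k|+|\Theta_0|$. If $d=3$, the claim follows from \eqref{tails} and $V\hookrightarrow L^6$. If $d=2$, we have
\[
e^{C\Theta_n^2}\le e^{3Ck^2}\,e^{3C(\vartheta_n^k)^2}\,e^{3C\Theta_0^2}.
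\]
By \eqref{tails} and Trudinger's inequality, the second factor is bounded in $L^4$ if $k$ is large. The third factor belongs to $L^4$, because $\Theta_0$ is the sum of a bounded function and of a function with arbitrarily small norm in $V$. Thus $\omega(\Theta_n)$ is bounded in $L^2$, and the claim follows.

Since $\Theta_n\bu_n\to\Theta\bu$ in $L^1$, where $\Theta=\vartheta+\Theta_0$, we obtain \eqref{wtemp} for $\phi\in C_c^\infty(\Omega)$. It extends to $W_0^{1,d}(\Omega)$ because $\Theta\bu\in L^{d/(d-1)}$.

\paragraph{The stress.} By (S2), $\bA_n\cdot\bB_n+h\ge0$. Hence (S3) gives, for measurable $U\subset\Omega$ and $R>0$,
\[
\int_U|\bA_n|\,dx\le\frac1R\int_\Omega(\bA_n\cdot\bB_n+h)\,dx+\frac1R\int_U\big(|h_R|+\omega_R(\Theta_n)\big)dx .
\]
Choosing first $R$ large and then $|U|$ small, we see that $\bA_n$ is equi-integrable. By the Dunford--Pettis theorem, $\bA_n\rightharpoonup\bA$ in $L^1$.

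By Korn's inequality and the Hahn--Banach theorem, there is a symmetric $\mathbf F\in L^{p'}$ with $\langle\ff,\bv\rangle=\int_\Omega\mathbf F\cdot\eps(\bv)\,dx$ for $\bv\in\Vd p$. Then \eqref{afluid} is condition (c) of Theorem~\ref{compact}, with
\[
\bG_n=\mathbf F+\bu_n\otimes\bu_n-\tfrac1n\eps(\bu_n)\to\mathbf F+\bu\otimes\bu\quad\text{in }L^1 .
\]
Conditions (a) and (b) have been checked above. Therefore $\bA=\bS(\cdot,\Theta,\eps(\bu))$, and \eqref{wfluid} follows by letting $n\to\infty$ in \eqref{afluid}. Finally, \eqref{energy} follows from the last assertion of Theorem~\ref{compact} and the first inequality in \eqref{apriori}. \qed

\subsection{Proof of Theorems~\ref{main} and \ref{variants}}

\paragraph{Theorem~\ref{main}.} It is enough to derive (S3) and (S4). Fix $(x,s)$ and omit it from the notation. For a unit vector $e$, let $\bN_e=e\otimes e-\mathbf I/d$, so that $1/2\le|\bN_e|^2\le1$.

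By (F1), $\bS(\mathbf0)$ commutes with all orthogonal matrices. Being traceless, it vanishes, and so $\bS(\bB)\cdot\bB\ge0$ by (S1). Likewise, $\bS(t\bN_e)$ commutes with every orthogonal matrix which maps $e$ to $\pm e$. It is therefore a combination of $e\otimes e$ and $\mathbf I$, hence a multiple of $\bN_e$:
\[
\bS(t\bN_e)=\sigma(t)\bN_e,\qquad t>0.
\]
Here $\sigma(t)\ge0$ does not depend on $e$, by (F1), and $\sigma(t)\to\infty$ as $t\to\infty$, by (S2).

Monotonicity between $\bB$ and $t\bN_e$ gives
\[
\mathbf X\cdot\bN_e\le\bS(\bB)\cdot\bB+t\sigma(t),\qquad\text{where }\ \mathbf X:=t\,\bS(\bB)+\sigma(t)\bB\in\M.
\]
The maximum of $\mathbf X\cdot\bN_e=e\cdot\mathbf Xe$ over $e$ is the largest eigenvalue of $\mathbf X$. As $\mathbf X$ is traceless and $d\le3$, this is at least $|\mathbf X|/3$. Since $\bS(\bB)\cdot\bB\ge0$, we also have $|\mathbf X|^2\ge t^2|\bS(\bB)|^2+\sigma(t)^2|\bB|^2$. We conclude that
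\begin{equation}\label{iso}
\tfrac16\big(t\,|\bS(\bB)|+\sigma(t)|\bB|\big)\le\bS(\bB)\cdot\bB+t\sigma(t)\qquad\forall\,t>0,\ \bB\in\M.
\end{equation}
This is (S4), with $\gamma=1/6$, $a_j=j$ and $b_j=\sigma(j)$ for large $j$. Finally, $\sigma(t)\le\sqrt2\sup_{|\bB|\le t}|\bS(\bB)|$. So \eqref{iso} with $t=6R$, together with (F2), gives (S3). \qed

\paragraph{Theorem~\ref{variants}(i).} Let $T_k$ be the truncation at the levels $\pm k$. Test \eqref{atemp} with $(\pm\Theta_n-k)_+$, where $k\ge\|\theta\|_{L^\infty(\partial\Omega)}$. The convective terms cancel, and Stampacchia's iteration \cite{St} gives
\[
\|\Theta_n\|_\infty\le L:=\|\theta\|_{L^\infty(\partial\Omega)}+C(\Omega,r)\kappa^{-1}\|g\|_r .
\]
This bound does not depend on $\bu_n$ or on the law. Apply the preceding proofs to $\bS(x,T_Ls,\bB)$, which satisfies the global assumptions. The solution obtained has $|\Theta|\le L$, so it solves the original problem. \qed

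\paragraph{Theorem~\ref{variants}(ii).} Only the treatment of the temperature in Section~\ref{pf:gen} changes. The last term of \eqref{atemp} equals $-\int_\Omega(\bu_n\cdot\nabla\Theta_0)\phi\,dx$, and $\bu_n\cdot\nabla\Theta_0$ is bounded in $L^1$. Testing with $T_k\vartheta_n$, as in Ref.~\cite{BG}, we obtain $\|\nabla T_k\vartheta_n\|_2^2\le Ck$ for $k\ge1$. Sobolev's inequality gives $|\{|\vartheta_n|>k\}|\le Ck^{-3}$, and hence
\[
|\{|\nabla\vartheta_n|>k^2\}|\le Ck^{-3}+k^{-4}\|\nabla T_k\vartheta_n\|_2^2\le Ck^{-3}.
\]
Thus $\vartheta_n$ is bounded in $W_0^{1,r}(\Omega)$ for all $r<3/2$, and a subsequence converges in $L^2$ and a.e. Then $\Theta_n^2$ is equi-integrable and $\Theta_n\bu_n\to\Theta\bu$ in $L^1$. The rest of the proof needs nothing more. \qed

\subsection{Proof of Theorem~\ref{approx}}\label{pf:app}

We first check that $\bS_n$ is a Carath\'eodory function. If $\bB=J_n(x,s,\bE)$, monotonicity gives
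\[
|J_n(x,s',\bE)-\bB|\le n^{-1}|\bS(x,s',\bB)-\bS(x,s,\bB)|,
\]
whence continuity in $s$. For a compact set $K\subset\M$, we have $J_n(x,s,\bE)\in K$ exactly when $\min_{\bB\in K}|\bB+n^{-1}\bS(x,s,\bB)-\bE|=0$, whence measurability in $x$. Next, $\bA=\bS_n(x,s,\mathbf0)$ satisfies $\bA=\bS(x,s,-\bA/n)$. So (S2) gives $|\bA|^2\le nh(x)$, and therefore
\begin{equation}\label{Sn}
|\bS_n(x,s,\bE)|\le n|\bE|+\sqrt{nh(x)}.
\end{equation}

Let $X$ be the closure of $\mathcal V$ in $L^4$ and let $\bw\in X$. The form $\int_\Omega(\bw\cdot\nabla\vartheta)\phi\,dx$ is bounded and skew-symmetric on $V_0$. By the Lax--Milgram theorem, \eqref{atemp} with $\bw$ in place of $\bu_n$ has a unique solution $\vartheta$. Set $\Theta=\vartheta+\Theta_0$. Then there is a unique $\bu=\mathcal F(\bw)\in\Vd2$ such that
\[
\int_\Omega\Big(\bS_n(x,\Theta,\eps(\bu))+\frac1n\eps(\bu)\Big)\cdot\eps(\bv)\,dx+\int_\Omega(\bw\cdot\nabla)\bu\cdot\bv\,dx=\langle\ff,\bv\rangle
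\]
for all $\bv\in\Vd2$. Indeed, the operator on the left is Lipschitz and strongly monotone. Taking $\bv=\bu$ and defining $\bA,\bB$ as in \eqref{AB}, we get
\[
\int_\Omega\bA\cdot\bB\,dx+\tfrac1n\|\bA\|_2^2+\tfrac1n\|\eps(\bu)\|_2^2=\langle\ff,\bu\rangle\le C\|\eps(\bu)\|_p\le C\big(\|\bB\|_p+\tfrac1n\|\bA\|_2\big).
\]
By (S2) and Young's inequality, \eqref{apriori} holds for $\bu$, with a constant independent of $n$ and $\bw$. Hence $\mathcal F(X)$ is bounded in $\Vd2$ and relatively compact in $X$.

Let $\bw_k\to\bw$ in $X$, and let $(\bu^k,\Theta^k)$ be the corresponding solutions. Subtracting the equations and testing with the differences, we find
\begin{align*}
\kappa\|\nabla(\Theta^k-\Theta)\|_2&\le\|\bw_k-\bw\|_4\|\Theta\|_4,\\
\tfrac1n\|\eps(\bu^k-\bu)\|_2&\le\|\bS_n(\cdot,\Theta^k,\eps(\bu))-\bS_n(\cdot,\Theta,\eps(\bu))\|_2+C\|\bw_k-\bw\|_4\|\nabla\bu\|_2 .
\end{align*}
The right-hand sides tend to zero, by \eqref{Sn} and dominated convergence. So $\mathcal F$ is continuous, and Schauder's theorem gives a fixed point, which solves \eqref{afluid}--\eqref{atemp}. \qed

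\subsection{Proof of Proposition~\ref{counter}}

We use a staircase laminate in the spirit of Ref.~\cite{Fa}. Let $\bN=\operatorname{diag}(1,-1)/\sqrt2$ and complete it to an orthonormal basis $\bN,\bN'$ of $\M$. Set
\[
\bS(b\bN+b'\bN')=\varphi(b)\bN+b'\bN',\qquad\varphi(b)=\sqrt b\ \ (b\ge0),\quad\varphi(b)=-b^2\ \ (b<0).
\]
This law is strictly monotone and $|\bB|^{3/2}+|\bS(\bB)|^{3/2}\le C(1+\bS(\bB)\cdot\bB)$. So (S1)--(S3) hold.

Identify $(b,a)\in\R^2$ with the pair of strain and stress $(b\bN,a\bN)$, and let $z_j=(4^j,-4^j)$. Split $z_j$ into $(4^j,2^j)$ and $(4^j,-4^{j+1})$. Then split the latter point into $(-2^{j+1},-4^{j+1})$ and $z_{j+1}$. If barycentres are preserved, the fraction of mass passing from $z_j$ to $z_{j+1}$ is
\[
\frac{4^j+2^j}{4^{j+1}+2^j}\cdot\frac{4^j+2^{j+1}}{4^{j+1}+2^{j+1}}=\frac1{16}\big(1+O(2^{-j})\big).
\]
Starting from the Dirac mass at $z_0$, after $k$ steps we get a probability measure $\mu^k$. All its atoms except $z_k$ lie on the graph of $\varphi$, and the mass which reaches $z_j$ is at most $C16^{-j}$. Hence
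\begin{equation}\label{stair}
\int b\,\varphi(b)\,d\mu^k\le C\sum_j16^{-j}8^j,\qquad\int|a-\varphi(b)|\,d\mu^k\le C4^{-k}.
\end{equation}

Consider $\bu=\nabla^\perp\psi$ and the traceless part $\widetilde\bA$ of $\nabla^2\chi$, with $\psi,\chi\in W^{2,\infty}(\Omega)$. Then $\dv\bu=0$ and $\int_\Omega\widetilde\bA\cdot\eps(\bv)\,dx=0$ for all $\bv\in\mathcal V$. Start from quadratic $\psi,\chi$ with $\bu=\bN x$ and $\widetilde\bA=-\bN$.

On an open set where $(\eps(\bu),\widetilde\bA)$ is constant, a splitting in $a$ is realized by adding $\eta(x)\epsilon^2\rho(x_1/\epsilon)$ to $\chi$. Here $\rho$ is periodic with two-valued second derivative, $\eta$ is a cut-off, and $\epsilon$ is small. A splitting in $b$ is realized by adding $\eta(x)\epsilon^2\rho((x_1+x_2)/\epsilon)$ to $\psi$. The splitting is exact where $\eta=1$. The remaining set has arbitrarily small measure, and the values stay bounded on it.

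After $2k$ such operations we obtain $(\bu_k,\widetilde\bA_k)$ whose distribution is as close to $\mu^k$ as we wish. The total perturbation of $\psi$ and $\chi$ has compact support and can be made smaller than $1/k$ in $C^1$. Let $\bB_k=\eps(\bu_k)$, $\bA_k=\bS(\bB_k)$ and $\bG_k=\bA_k-\widetilde\bA_k$. By \eqref{stair} we can arrange that $\int_\Omega\bA_k\cdot\bB_k\,dx\le C$ and $\bG_k\to0$ in $L^1$. Then $\bu_k\rightharpoonup\bN x$ in $W^{1,3/2}$ and $\bA_k\rightharpoonup-\bN$ in $L^{3/2}$. So (a)--(c) hold, but $\bS(\bN)=\bN\ne-\bN$. \qed

\appendix
\section{Appendix}

In this appendix $C$ depends only on $d$, and $M$ is the uncentred Hardy--Littlewood maximal operator.

\begin{lemma}\label{trunc}
Let $\bw\in\mathcal V(\R^d)$, $\lambda>0$ and $O=\{M|\eps(\bw)|>2\lambda\}$. There is a solenoidal field $\bw^\lambda\in C^1(\R^d)$ such that $\bw^\lambda=\bw$ and $\nabla\bw^\lambda=\nabla\bw$ outside $O$, and
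\[
|\eps(\bw^\lambda)|\le C\lambda\ \text{ in }\R^d,\qquad|O|\le\frac C\lambda\int_{\R^d}(|\eps(\bw)|-\lambda)_+\,dx .
\]
\end{lemma}

\begin{proof}
The set $O$ is open and bounded. Since $M|\eps(\bw)|\le\lambda+M(|\eps(\bw)|-\lambda)_+$, the bound for $|O|$ is the weak $(1,1)$ inequality. Outside $O$ we have $|\eps(\bw)|\le2\lambda$.

Let $\delta(x)=\operatorname{dist}(x,\R^d\setminus O)$. Let $\varrho\in C^\infty(O)$ be a regularized distance (Chapter VI, Theorem 2 of Ref.~\cite{Stein}), so that
\[
\delta/C\le\varrho\le\delta,\qquad|\nabla\varrho|\le C,\qquad|\nabla^2\varrho|\le C/\delta.
\]
Fix $k\in C_c^\infty(B_1(0))$, not necessarily positive, with $\int kP\,dz=P(0)$ for all polynomials $P$ of degree at most two. For $x\in O$ and a smooth field $\bv$, define
\[
\mathcal T\bv(x)=\int k(z)\Big[(1+z\cdot\nabla\varrho(x))\,\mathbf I-z\otimes\nabla\varrho(x)\Big]\bv(x+\varrho(x)z)\,dz .
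\]
This operator has three properties.

First, the matrix in brackets is the adjugate of $\nabla\Psi_z$, where $\Psi_z(x)=x+\varrho(x)z$. Piola's identity, valid for any smooth map, reads
\[
\dv\big(\operatorname{adj}\nabla\Psi_z\;\bv\circ\Psi_z\big)=\det\nabla\Psi_z\;(\dv\bv)\circ\Psi_z .
\]
Hence $\mathcal T\bw$ is solenoidal in $O$.

Second, if $\bv$ is affine, the factor multiplying $k(z)$ is a polynomial in $z$ of degree at most two, with value $\bv(x)$ at $z=0$. Hence $\mathcal T\bv=\bv$.

Third, the substitution $y=x+\varrho(x)z$ gives $\mathcal T\bv(x)=\int K(x,y)\bv(y)\,dy$. The kernel is supported in $|y-x|\le\varrho(x)$ and satisfies $|K|+\delta|\nabla_xK|\le C\delta^{-d}$. Writing $\delta=\delta(x)$, we get
\begin{equation}\label{Tbound}
|\mathcal T\bv(x)|+\delta|\nabla\mathcal T\bv(x)|\le C\delta^{-d}\int_{B_\delta(x)}|\bv|\,dy .
\end{equation}

By the Korn--Poincar\'e inequality in $L^1$ (Chapter II of Ref.~\cite{Te}), there is an affine field $\mathbf r$ with $\eps(\mathbf r)=0$ and
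\[
\int_{B_\delta(x)}|\bw-\mathbf r|\,dy\le C\delta\int_{B_\delta(x)}|\eps(\bw)|\,dy.
\]
Apply \eqref{Tbound} to $\bw-\mathbf r$. Since $\mathcal T\mathbf r=\mathbf r$ and $B_{2\delta}(x)$ contains a point outside $O$,
\[
|\eps(\mathcal T\bw)(x)|\le C\delta^{-d}\int_{B_{2\delta}(x)}|\eps(\bw)|\,dy\le C\lambda .
\]
Next apply \eqref{Tbound} to $\bw$ minus its first order Taylor polynomial at $x$. This gives
\[
|\mathcal T\bw-\bw|+\delta|\nabla(\mathcal T\bw-\bw)|\le C\delta^2\|\nabla^2\bw\|_\infty\quad\text{in }O.
\]
So the extension of $\mathcal T\bw-\bw$ by zero is $C^1$, and its gradient vanishes outside $O$. We define $\bw^\lambda$ as $\mathcal T\bw$ in $O$ and as $\bw$ elsewhere.
\end{proof}

Recall that $P_\lambda\bE=\min\{1,\lambda/|\bE|\}\bE$. This map is $1$-Lipschitz, $|P_\lambda\bE|\le\lambda$, and $|\bE-P_\lambda\bE|=(|\bE|-\lambda)_+$.

\begin{lemma}\label{divcurl}
Let $1<p<\infty$ and let $\bw_n\rightharpoonup0$ in $W^{1,p}(\Omega)$ with $\dv\bw_n=0$. Let $\Sigma_n:\Omega\to\M$ be equi-integrable, and suppose that for some $\mathbf R_n\to0$ in $L^1$
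\begin{equation}\label{almostfree}
\int_\Omega\Sigma_n\cdot\eps(\bv)\,dx=\int_\Omega\mathbf R_n\cdot\eps(\bv)\,dx\qquad\forall\,\bv\in\mathcal V .
\end{equation}
Suppose that $(\eps(\bw_n),\Sigma_n)$ generates the Young measure $\mu_x$, with variables $(\bE,\Sigma)$. Then, for a.e. $x\in\Omega$, all $t>0$ and all $\lambda>2^d\int|\bE|\,d\mu_x$,
\begin{equation}\label{key}
\Big|\int\Sigma\cdot P_\lambda\bE\,d\mu_x\Big|\le C\lambda\int(|\Sigma|-t)_+\,d\mu_x+Ct\int(|\bE|-\lambda)_+\,d\mu_x .
\end{equation}
\end{lemma}

\begin{proof}
Write $\langle\psi\rangle(x)=\int\psi\,d\mu_x$. By mollification, \eqref{almostfree} holds for all solenoidal $\bv\in C_c^1(\Omega)$. At points where $\mu_x$ has finite first moments, both sides of \eqref{key} are continuous in $(\lambda,t)$. So it suffices to consider rational $\lambda$ and $t$.

Let $x_0$ be a Lebesgue point of the countably many integrable functions
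\[
\langle|\bE|\rangle,\quad\langle\Sigma\cdot P_\lambda\bE\rangle,\quad\langle(|\Sigma|-t)_+\rangle,\quad\langle(|\bE|-\lambda)_+\rangle.
\]
Fix $t>0$ and $\lambda>2^d\langle|\bE|\rangle(x_0)$. Let $U=B_r(x_0)$ and $U'=B_{2r}(x_0)$, with $r$ so small that $\overline{U'}\subset\Omega$ and
\begin{equation}\label{small}
2^d|U|^{-1}\int_U\langle|\bE|\rangle\,dx<\lambda .
\end{equation}

\emph{Step 1: localization.} There are $\bv_n\in\mathcal V(U)$, extended by zero, such that
\begin{equation}\label{loc}
\eps(\bv_n)-1_U\,\eps(\bw_n)\to0\quad\text{in }L^1(\R^d).
\end{equation}
To see this, let $\eta\in C_c^\infty(U)$ and let $\mathcal B$ be the Bogovskii operator of $U$ (Chapter III of Ref.~\cite{Ga}). The function $\nabla\eta\cdot\bw_n$ has zero mean. The field $\eta\bw_n-\mathcal B(\nabla\eta\cdot\bw_n)$ is solenoidal and belongs to $W^{1,p}_0(U)$, hence to the closure of $\mathcal V(U)$. Since $\bw_n\to0$ in $L^p(U)$, its symmetric gradient differs from $\eta\,\eps(\bw_n)$ by a term tending to zero in $L^p$. Moreover,
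\[
\|(1-\eta)\eps(\bw_n)\|_{L^1(U)}\le\|1-\eta\|_{L^{p'}(U)}\sup_n\|\eps(\bw_n)\|_p.
\]
A diagonal argument gives \eqref{loc}.

\emph{Step 2: truncation.} Let $\bv_n^\lambda$ and $O_n$ be given by Lemma~\ref{trunc}. A ball which meets both $U$ and the complement of $U'$ has radius at least $r/2$. Thus, outside $U'$,
\[
M|\eps(\bv_n)|\le2^d|U|^{-1}\|\eps(\bv_n)\|_{L^1(\R^d)}.
\]
By \eqref{loc}, (Y1) and \eqref{small}, it follows that $O_n\subset U'$ for large $n$. Then $\bv_n^\lambda$ is admissible in \eqref{almostfree}, and
\begin{equation}\label{tested}
\Big|\int_\Omega\Sigma_n\cdot\eps(\bv_n^\lambda)\,dx\Big|\le C\lambda\|\mathbf R_n\|_1\to0 .
\end{equation}

The field $\mathbf Z_n=\eps(\bv_n^\lambda)-P_\lambda\eps(\bv_n)$ vanishes outside $U'$ and satisfies $|\mathbf Z_n|\le C\lambda$. Outside $O_n$ we have $|\mathbf Z_n|=(|\eps(\bv_n)|-\lambda)_+$. The bound for $|O_n|$ then gives
\[
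\|\mathbf Z_n\|_1\le C\int_U(|\eps(\bv_n)|-\lambda)_+\,dx.
\]
Using $|\Sigma_n|\le(|\Sigma_n|-t)_++t$, we obtain
\begin{equation}\label{error}
\Big|\int_\Omega\Sigma_n\cdot\mathbf Z_n\,dx\Big|\le C\lambda\int_{U'}(|\Sigma_n|-t)_+\,dx+Ct\int_U(|\eps(\bv_n)|-\lambda)_+\,dx .
\end{equation}

\emph{Step 3: the limits.} The difference $P_\lambda\eps(\bv_n)-1_UP_\lambda\eps(\bw_n)$ is bounded by $2\lambda$ and tends to zero in $L^1$. As $\Sigma_n$ is equi-integrable, the product of this difference with $\Sigma_n$ tends to zero in $L^1$. Combining \eqref{loc}, \eqref{tested}, \eqref{error} and (Y1), we find
\[
\Big|\int_U\langle\Sigma\cdot P_\lambda\bE\rangle\,dx\Big|\le C\lambda\int_{U'}\langle(|\Sigma|-t)_+\rangle\,dx+Ct\int_U\langle(|\bE|-\lambda)_+\rangle\,dx .
\]
Dividing by $|U|$ and letting $r\to0$ gives \eqref{key} at $x_0$.
\end{proof}

\end{document}
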